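\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ot}{\tilde\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp solvability conditions]{Sharp solvability conditions for nonlocal equations\\ with space-dependent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem $hu+\cL u=f$ in an arbitrary bounded open set, where $\cL$ is a fractional laplacian of order $2s$ whose domain of integration depends on the point. Buccheri and Stefanelli proved well-posedness for $h\asymp d^{-2s}$ and $|f|\le Cd^{\eta-2s}$, where $d$ is the distance from the boundary. We prove it whenever $f=o(h)$ and $h$ dominates the nonlocal slope of an exhaustion function. For data satisfying a Harnack inequality on Whitney balls, both conditions are also necessary for solvability with all admissible domains of integration. If $h$ depends on $d$ only, the criterion is an explicit integral test, which also governs the decay at the boundary. We obtain a simple first eigenvalue under the same condition on $h$, with no density assumption on the kernel.
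\end{abstract}

\maketitle

\section{Introduction}

A nonlocal operator that only involves points of an open set $\Omega$ need not feel the boundary. For instance, the regional fractional laplacian of order $2s\le1$ does not support Dirichlet conditions on smooth domains. A zeroth-order term which blows up at $\partial\Omega$ can restore them. In this paper we determine how strong this term must be.

Let $\Omega\subset\R^N$ be nonempty, open and bounded, let $s\in(0,1)$, and set $d(x)=\operatorname{dist}(x,\partial\Omega)$. Given a family of measurable sets $\Omega(x)\subset\Omega$, we write $\Ot(x)=\Omega(x)-x$ and
\[
\cL u(x)=p.v.\int_{\Omega(x)}\big(u(x)-u(y)\big)K(x-y)\,dy,\qquad K(z)=|z|^{-N-2s}.
\]
We are concerned with the \emph{elliptic problem}
\begin{equation}\label{P}
\begin{cases}
hu+\cL u=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
It was introduced by Buccheri and Stefanelli \cite{BS}. They assume that $\Omega(x)$ is continuous in measure and that $\Ot(x)$ agrees in $B_{\zeta d(x)}$ with a fixed symmetric open set $\Sigma$, of uniformly positive density in all annuli $B_{2r}\setminus B_r$. Their main result \cite[Theorem 2.2]{BS} gives a unique viscosity solution, with $|u|\le Cd^\eta$ for some $\eta>0$, provided that
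\begin{equation}\label{old}
\alpha d^{-2s}\le h\le\beta d^{-2s},\qquad |f|\le Cd^{\eta_f-2s}\qquad(\alpha,\beta,\eta_f>0).
\end{equation}
They also point out that existence may be lost, at least for $s\le 1/2$, when $h$ is less singular.

Our first aim is to replace \eqref{old} by the exact conditions. We show in Theorem \ref{T1} that \eqref{P} is well posed if $f/h\to0$ at the boundary and a certain nonlocal eikonal inequality $\cG w\le h$ has a solution which tends to $+\infty$ at the boundary. Theorem \ref{T2} is the converse. In every $\Omega$, for every $s$ and every $\Sigma$, if positive data $h$ and $f$ vary moderately and violate one of the two conditions, then \eqref{P} has no solution for some family in the class of \cite{BS}.

Our second aim is to make the criterion explicit, see Theorem \ref{T3}. Suppose for instance that $h\asymp H(d)$, where $H(r)\asymp H(t)$ for $t/2\le r\le t$. Then the problem with $f\equiv1$ is solvable for all the families of \cite{BS} if and only if
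\begin{equation}\label{simple}
\int_0 t^{2s-1}\inf_{0<r\le t}H(r)\,dt=\infty .
\end{equation}
The infimum cannot be removed, because long jumps may bypass the layers where $h$ is large. We also allow the radius $\zeta d(x)$ to be replaced by a much smaller one, and we find the exact effect of this change on the threshold.

Finally, Theorem \ref{T4} extends the existence and simplicity of the first eigenvalue to this setting. The parabolic problem is not considered here.

\subsection{Relation with applications}
Two models motivate \eqref{P} in \cite{BS}. In the kinetic model of \cite{AS}, $\Omega(x)$ is the part of $\Omega$ visible from $x$, and $h(x)\ge c\int_{\R^N\setminus\Omega}K(x-y)\,dy$. In \cite{BS} the lower bound in \eqref{old} is derived from a uniform density condition on the complement. Suppose only that $|B_t(\xi)\setminus\Omega|\ge\theta(t)t^N$ for all $\xi\in\partial\Omega$. Then $\inf_{\{d\le t\}}h\ge c\,\theta(t)t^{-2s}$, so our condition on $h$ holds as soon as $\int_0\theta(t)\,dt/t=\infty$.

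In peridynamics \cite{Si}, $\Omega(x)$ is a ball whose radius is called the horizon. Our assumptions include horizons that vanish faster than $d$, for example like any power $d^\gamma$ with $\gamma>1$.

\subsection{Existing literature}
To our knowledge, \cite{BS} contains the most general solvability result available for this class of operators. Much more is known for particular symmetric kernels in regular domains. For the regional fractional laplacian we refer to \cite{BBC,CW,Fa}. Sharp heat kernel estimates with critical potentials $h\sim c\,d^{-2s}$ are proved in \cite{CKSV,SWW}. Vanishing horizons are studied in \cite{SD,Sv}. These works obtain finer information than ours on their operators, using a structure that a general family $\Omega(x)$ does not have.

In probabilistic terms, solvability of \eqref{P} is the Feller property of a killed jump process. For a single generator, this property is classically tested with Lyapunov functions, see \cite{Az,Cr}. Our condition is of this kind, but it makes no reference to the family or to $\Sigma$. It resembles the description of complete Riemannian manifolds by proper functions with bounded gradient.

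The viscosity arguments of Section \ref{s3} are adapted from \cite{BI,BS,CS,CIL}. The use of local translation invariance to obtain comparison is taken from \cite{BS}, and we keep that assumption in a qualitative form.

The main difficulty lies in the necessity. The supremum of the solutions over all families leads to a Bellman equation, but it need not be attained. We construct one family, continuous in measure, which comes within a factor $2$ of it at every point. This step is inspired by Ornstein's theorem on nearly optimal stationary strategies in countable gambling problems \cite{Or}, although our proof does not use that theorem. We then recover the eikonal inequality from the Bellman equation, by means of test functions built on the quasihyperbolic distance \cite{GP}.

\section{Statement of the main results}

Throughout, $h,f\in C(\Omega)$ and $h>0$. We set $D=\operatorname{diam}\Omega$, and $C_0(\Omega)$ is the space of continuous functions tending to $0$ at $\partial\Omega$. Let
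\[
Q(x)=\{y:\ |y-x|\le d(x)/2\}.
\]
A positive function $g$ on $\Omega$ is \emph{moderate} if $g(y)\asymp g(x)$ for $y\in Q(x)$, uniformly in $x$. Every $h$ as in \eqref{old} is moderate.

We fix a measurable set $\Sigma=-\Sigma\subset\R^N$ and a continuous function $\rho$ on $(0,D]$ such that $0<\rho(t)\le t$ and $\rho(r)\asymp\rho(t)$ for $t/2\le r\le t$. A family is \emph{admissible} if
\begin{itemize}
\item[(A1)] $|\Omega(y)\triangle\Omega(x)|\to0$ as $y\to x$, for all $x\in\Omega$;
\item[(A2)] for each compact $E\subset\Omega$ there is $r>0$ with $\Ot(x)\cap B_r=\Sigma\cap B_r$ for all $x\in E$;
\item[(A3)] there is $\zeta\in(0,1/4)$ such that $\Ot(x)\cap B_{\zeta\rho(d(x))}$ is symmetric for all $x\in\Omega$.
\end{itemize}
Both (A2) and (A3) follow from the stronger condition
\begin{itemize}
\item[(A4)] there is $\zeta\in(0,1/4)$ with $\Ot(x)\cap B_{\zeta\rho(d(x))}=\Sigma\cap B_{\zeta\rho(d(x))}$ for all $x\in\Omega$.
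\end{itemize}
The class of \cite{BS} is given by (A1) and (A4), with $\rho(t)=t$ and $\Sigma$ as in the Introduction.

\begin{defin}[Viscosity solutions]\label{def}
A bounded upper semicontinuous function $u$ on $\Omega$ is a subsolution, in symbols $hu+\cL u\le f$, if $h(x)\varphi(x)+\cL\varphi(x)\le f(x)$ whenever $\varphi\in C^2(\Omega)$ is bounded, $\varphi\ge u$ in $\Omega$, and $\varphi(x)=u(x)$. Supersolutions are defined symmetrically. A solution of \eqref{P} is a function in $C_0(\Omega)$ which is both.
\end{defin}

By Lemma \ref{contact} below, this is the notion used in \cite{BS}. The radius $\rho$ enters our results through
\[
b(t)=\frac1t\int_{\rho(t)/2}^t r^{-2s}\,dr\asymp
\begin{cases}
t^{-2s}& s<1/2,\\
t^{-1}\log(2t/\rho(t))& s=1/2,\\
t^{-1}\rho(t)^{1-2s}& s>1/2.
\end{cases}
\]
In all cases $b(r)\asymp b(t)$ for $t/2\le r\le t$, and
\begin{equation}\label{b}
t^{-2s}+t^{-1}\rho(t)^{1-2s}\le Cb(t).
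\end{equation}
We define the \emph{nonlocal slope} of a locally bounded Borel function $w$ by
\[
\cG w(x)=b(d(x))\osc_{Q(x)}w+\int_{\Omega\setminus Q(x)}\big(w(x)-w(y)\big)_+K(x-y)\,dy .
\]
Our condition on $h$ reads
\begin{equation}\label{E}\tag{E}
\text{there is such a function $w\ge0$ with $\cG w\le h$ in $\Omega$ and $w(x)\to\infty$ as $d(x)\to0$.}
\end{equation}
It is unchanged if $h$ is multiplied by a positive constant. It implies that
\begin{equation}\label{hinf}
h(x)\to\infty\quad\text{as }d(x)\to0,
\end{equation}
as one sees by restricting the integral in $\cG w$ to a fixed ball compactly contained in $\Omega$.

\begin{teo}[Well-posedness]\label{T1}
Let the family be admissible and let $h$ satisfy \eqref{E}. If $f/h\to0$ at $\partial\Omega$, then \eqref{P} has a unique solution. For $s<1/2$, assumption {\rm(A3)} is not needed.
\end{teo}

\begin{teo}[Necessity]\label{T2}
Let $\Omega,s,\Sigma,\rho$ be arbitrary as above, let $h$ be moderate, and let $0\le f\not\equiv0$. There exist a family satisfying {\rm(A1)} and {\rm(A4)}, and a continuous $w\ge0$ with $\cG w\le C(h+1)$, with the following property. If \eqref{P} has a solution $u$ for this family, then $u\ge\frac12e^{-w}$ and $h$ satisfies \eqref{E}. If in addition $f$ is moderate, then $f/h\to0$ at $\partial\Omega$.
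\end{teo}

Hence, for moderate $h$ and $f$,
\[
\text{\eqref{P} is solvable for every admissible family}\iff\text{\eqref{E} holds and } f/h\to0\text{ at }\partial\Omega,
\]
and the same is true within the smaller class (A1), (A4). This is a statement about the whole class. A particular operator, such as the regional fractional laplacian with $s>1/2$ on a smooth domain, may need less.

We now evaluate \eqref{E}. Let $H:(0,D]\to(0,\infty)$ be a Borel function with $H(r)\ge cH(t)$ for $t/2\le r\le t$. Any nonincreasing function is allowed. Set
\[
m(t)=\min\Big\{\frac{H(t)}{b(t)},\ t^{2s}\inf_{0<r\le t}H(r)\Big\},\qquad J(t)=\int_t^D\min\{1,m(r)\}\frac{dr}r .
\]

\begin{teo}[Integral test and boundary decay]\label{T3}\
\begin{itemize}
\item[(i)] If $h\ge H(d)$ and $\int_0^D m(t)\,dt/t=\infty$, then \eqref{E} holds. If moreover the family is admissible and $|f|\le Che^{-\theta J(d)}$ with $\theta>0$, then the solution satisfies $|u|\le C'e^{-\eta J(d)}$ for some $\eta>0$.
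\item[(ii)] If $h\le H(d)$ and $\int_0^D m(t)\,dt/t<\infty$, then \eqref{E} fails.
\item[(iii)] If $h\le H(d)$ and $m$ is bounded, then a solution $u$ as in Theorem \ref{T2} satisfies $u\ge ce^{-CJ(d)}$ along a sequence tending to $\partial\Omega$.
\end{itemize}
\end{teo}

For $\rho(t)=t$ and $H(t)=\alpha t^{-2s}$, the function $J$ is a multiple of $\log(D/t)$, and we recover \cite[Theorem 2.2]{BS}. Here are three further cases, with formulas understood for small $t$.

\begin{itemize}
\item If $\rho(t)=t$ or $s<1/2$, the test is \eqref{simple}. Thus $H(t)=t^{-2s}|\log t|^{-a}$ passes it if and only if $a\le1$.
\item Let $\rho(t)=t^\gamma$ with $\gamma\ge1$, and $H(t)=t^{-\beta}$. The exact condition is $\beta\ge2s$ if $s\le1/2$, and $\beta\ge1+\gamma(2s-1)$ if $s>1/2$.
\item Let $H(t)=t^{-s-a\sin^2(5\log\log(1/t))}$ with $a>0$. Then $\inf_{(0,t]}H\le t^{-se^{\pi/5}}$. Since $e^{\pi/5}<2$, the test fails for every $a$, although $H(t)=t^{-s-a}$ at infinitely many scales.
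\end{itemize}

\begin{teo}[First eigenvalue]\label{T4}
Let $\Omega$ be connected, let the family be admissible, and assume \eqref{E} and $\int_{\Sigma\cap B_1}K=\infty$. There is exactly one $\overline\lambda\in\R$ such that $hu+\cL u=\overline\lambda u$ has a positive solution in $C_0(\Omega)$. One has $\overline\lambda>0$, and the corresponding eigenspace has dimension one. If $\lambda<\overline\lambda$ and $f/h\to0$ at $\partial\Omega$, then $hu+\cL u=\lambda u+f$ has a unique solution in $C_0(\Omega)$.
\end{teo}

For integrable kernels a principal eigenfunction need not exist, see \cite{Co}.

\section{Preliminary material}\label{s3}

\subsection{Background on viscosity theory}
In this section the family satisfies (A1) and (A2). In view of Section \ref{s5}, we add a nonlinear term to the equation. Let $\kappa\ge0$ be a kernel such that $x\mapsto\kappa(x,\cdot)$ is continuous from $\Omega$ to $L^1(\Omega)$, and set
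\[
\cP u(x)=\int_\Omega\big(u(y)-u(x)\big)_+\kappa(x,y)\,dy,\qquad \cA u=hu+\cL u-\cP u .
\]
Definition \ref{def} applies to the equation $\cA u=f$ as well. The maximum of two subsolutions is a subsolution.

Write $\delta u(x,z)=u(x+z)+u(x-z)-2u(x)$. For $\eps$ small, locally uniformly in $x$, we have
\begin{equation}\label{split}
\cA u(x)=\cN_\eps u(x)+F_\eps(x,u(x),u),
\end{equation}
where
\begin{align*}
\cN_\eps u(x)&=-\frac12\int_{\Sigma\cap B_\eps}\delta u(x,z)K(z)\,dz,\\
F_\eps(x,a,u)&=h(x)a+\int_{\Omega(x)\setminus B_\eps(x)}(a-u(y))K(x-y)\,dy-\int_\Omega(u(y)-a)_+\kappa(x,y)\,dy .
\end{align*}
For bounded $u$, the function $F_\eps$ is continuous in $(x,a)$ by (A1). It is nonincreasing in $u$, and $F_\eps(x,a,u)-h(x)a$ is nondecreasing in $a$. If $\varphi\in C^2(\Omega)$ is bounded, then $\cN_\eps\varphi=O(\eps^{2-2s})$ locally uniformly, so $\cA\varphi$ is continuous.

We call $x$ an \emph{upper contact point} of $u$ if some $C^2$ function touches $u$ from above at $x$ in a neighborhood of $x$. At such a point $\delta u(x,z)\le C|z|^2$, so \eqref{split} defines $\cA u(x)\in(-\infty,+\infty]$. Lower contact points are defined in the same way.

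\begin{lemma}[Equivalent definition]\label{contact}
A bounded upper semicontinuous $u$ is a subsolution of $\cA u=f$ if and only if $\cA u(x)\le f(x)$ at all upper contact points. The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
If $\varphi\ge u$ and $\varphi(x)=u(x)$, then $\cA\varphi(x)\le\cA u(x)$. This proves one implication.

Conversely, let $u$ be a subsolution and let $\varphi$ touch it from above near $x$. Take uniformly bounded smooth functions $u_j\ge u$ converging to $u$ pointwise. Take also cutoffs $0\le\vartheta_\tau\le1$, supported in $B_\tau(x)$ and equal to $1$ near $x$. We test with $\vartheta_\tau\varphi+(1-\vartheta_\tau)u_j$ and let $j\to\infty$. This gives $\cA\varphi_\tau(x)\le f(x)$ for $\varphi_\tau=\vartheta_\tau\varphi+(1-\vartheta_\tau)u$. As $\tau\to0$ we have $\varphi_\tau\to u$ pointwise, and $\delta\varphi_\tau(x,z)\le C|z|^2$ uniformly in $\tau$. Fatou's lemma concludes the proof.
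\end{proof}

\begin{lemma}[Doubling of variables]\label{double}
Let $\cA u\le f$ and $\cA v\ge g$, and let $j>0$, $a\in\R^N$, $\phi\in C^2$. Suppose that the maximum of
\[
u(x)-v(y)-j|x-y-a|^2-\phi(x)
\]
on $B_\eps(\bar x)\times B_\eps(\bar y)$ is attained at $(\bar x,\bar y)$, and that \eqref{split} holds at both points. Then
\[
F_\eps(\bar x,u(\bar x),u)-F_\eps(\bar y,v(\bar y),v)\le f(\bar x)-g(\bar y)+C_{N,s}\,\eps^{2-2s}\sup_{B_\eps(\bar x)}|D^2\phi| .
\]
\end{lemma}

\begin{proof}
The point $\bar x$ is an upper contact point of $u$, and $\bar y$ is a lower contact point of $v$. Comparing with the values at $(\bar x\pm z,\bar y\pm z)$ gives $\delta u(\bar x,z)\le\delta v(\bar y,z)+\delta\phi(\bar x,z)$ for $|z|<\eps$. It remains to subtract the two inequalities given by Lemma \ref{contact}.
\end{proof}

\begin{lemma}[Difference and comparison]\label{comp}
If $hu+\cL u\le f$ and $hv+\cL v\ge g$ with $f,g$ continuous, then $h(u-v)+\cL(u-v)\le f-g$. If also $f\le g$ and $\limsup_{d(x)\to0}(u-v)(x)\le0$, then $u\le v$.
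\end{lemma}

\begin{proof}
Here $\kappa=0$. Let $\varphi$ touch $u-v$ from above at $x_0$. Let $(x_j,y_j)$ maximize $u(x)-v(y)-j|x-y|^2-\varphi(x)-|x-x_0|^2$ for $x,y$ in a small closed ball around $x_0$. As usual \cite[Lemma 3.1]{CIL}, we have $x_j,y_j\to x_0$, $u(x_j)\to u(x_0)$ and $v(y_j)\to v(x_0)$. By Lemma \ref{double} and the linearity of $F_\eps$,
\[
F_\eps(x_0,\varphi(x_0),\varphi)\le F_\eps(x_0,\varphi(x_0),u-v)\le f(x_0)-g(x_0)+C\eps^{2-2s}.
\]
Letting $\eps\to0$ proves the first assertion. For the second, a positive supremum $M$ of $u-v$ would be attained in $\Omega$. Testing with the constant $M$ would give $hM\le0$ at that point.
\end{proof}

\subsection{The Perron method}
We use compactly supported subsolutions. The condition on their level sets is needed only in Section \ref{s5}.

\begin{lemma}[Perron solution]\label{perron}
Let $0\le f\le h$. Let $\cS$ be the set of nonnegative subsolutions $V\in C_c(\Omega)$ of $\cA V=f$ such that $|\{V=c\}|=0$ for all $c>0$. Then $v=\sup_{V\in\cS}V$ is continuous, $0\le v\le1$, and $\cA v=f$ in $\Omega$. Moreover, $v$ is the locally uniform limit of a nondecreasing sequence in $\cS$.
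\end{lemma}

\begin{proof}
The set $\cS$ contains $0$ and is closed under finite maxima. Testing $V\in\cS$ with the constant $\max V$ gives $V\le1$. Hence $v$ is lower semicontinuous and $0\le v\le 1$.

\textbf{Step 1: $v$ is a supersolution.} Suppose that $\varphi$ touches $v$ from below at $x_0$ and $\cA\varphi(x_0)<f(x_0)$. Since $v\ge0$, both properties persist if we multiply $\varphi$ by a cutoff equal to $1$ on a large compact set. So let $\varphi$ have compact support. For small $r$ and then small $\tau>0$, the function $\varphi_\tau=\varphi+\tau(r^2-|x-x_0|^2)$ satisfies $\cA\varphi_\tau<f$ on $\overline B_{2r}(x_0)\subset\Omega$.

For different values of $\tau$, the sets $\{(x,y)\in\Omega^2:\varphi_\tau(x)=\varphi_\tau(y)\}$ meet only inside the null set $\{|x-x_0|=|y-x_0|\}$. All but countably many of them are therefore null. We may thus assume that all level sets of $\varphi_\tau$ are null.

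The set $\{\varphi_\tau\ge0\}\setminus B_{2r}(x_0)$ is compact, and $\varphi_\tau<v$ on it. Hence some $V\in\cS$ satisfies $V>\varphi_\tau$ outside $B_{2r}(x_0)$. Then $\max\{V,\varphi_\tau\}$ belongs to $\cS$ and exceeds $v$ at $x_0$, a contradiction.

\textbf{Step 2: $v$ is continuous.} Let $\gamma=\limsup_{x\to x_0}v(x)-v(x_0)\ge0$. Choose $x_n\to x_0$ and $V_n\in\cS$ with $V_n(x_n)\to v(x_0)+\gamma$, and $j_n\to\infty$ with $j_n|x_n-x_0|^2\to0$. For a fixed small $r$, let $(\bar x_n,\bar y_n)$ maximize
\[
V_n(x)-v(y)-j_n|x-y|^2-2r^{-2}|x-x_0|^2\quad\text{on }\overline B_{2r}(x_0)\times\overline B_{2r}(x_0).
\]
The maximum is at least $\gamma-o(1)$. Along a subsequence, $\bar x_n$ and $\bar y_n$ tend to one point $\bar x\in B_r(x_0)$, while $V_n(\bar x_n)\to a$ and $v(\bar y_n)\to a'$ with $a-a'\ge\gamma$. Lemma \ref{double} and $V_n\le v$ yield
\[
h(\bar x)\gamma\le F_\eps(\bar x,a,v)-F_\eps(\bar x,a',v)\le Cr^{-2}\eps^{2-2s}
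\]
for all small $\eps$. Hence $\gamma=0$.

\textbf{Step 3: $v$ is a subsolution.} By continuity and compactness there is a nondecreasing sequence $V_n\in\cS$ converging locally uniformly to $v$. Let $\varphi$ touch $v$ from above at $x_0$, and let $\tau>0$. For large $n$, the function $V_n-\varphi-\tau|\cdot-x_0|^2$ attains its maximum $c_n$ over $\Omega$ at a point $x_n$, with $c_n\to0$ and $x_n\to x_0$. Thus $\cA(\varphi+\tau|\cdot-x_0|^2+c_n)(x_n)\le f(x_n)$. We let $n\to\infty$ and then $\tau\to0$.
\end{proof}

\subsection{Regularization at a variable scale}
Let $r\le d/10$ be a continuous moderate function. Fix $0\le\vartheta\in C_c^\infty(B_1)$ with $\vartheta=1$ on $B_{1/2}$, and set
\[
S_rw(y)=\int_\Omega \Theta(y,y')w(y')\,dy',\qquad \Theta(y,y')=\frac1{Z(y)}\,\vartheta\Big(\frac{y-y'}{r(y')}\Big),
\]
where $Z$ is chosen so that $S_r1=1$. If $\Theta(y,y')\ne0$, then $|y-y'|\le d(y)/9$. Hence $r(y')\asymp r(y)$ and $|y-y'|\le Cr(y)$. It follows that $Z\asymp r^N$, that $|D_y^i\Theta|\le Cr(y)^{-N-i}$ for $i\le2$, and that $\int\Theta(y,y')\,dy\le C$. Therefore $S_rw$ is smooth and, for every $a\in\R$,
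\begin{equation}\label{smooth}
\big(|S_rw-a|+r|\nabla S_rw|+r^2|D^2S_rw|\big)(y)\le C\sup\{|w(y')-a|:\ \Theta(y,y')\ne0\}.
\end{equation}
The constants depend only on $N$ and on the constants in the moderateness of $r$.

\section{Existence and uniqueness}

The slope $\cG$ controls all admissible operators at once.

\begin{lemma}[Barriers]\label{barrier}
Let the family be admissible, let $w$ be a bounded Borel function, and set $\tilde w=S_{d/10}w$. Then $\cL\tilde w\le C\,\cG w$ in $\Omega$, with $C=C(N,s,\zeta)$. If $s<1/2$, this holds without {\rm(A3)}.
\end{lemma}

\begin{proof}
Fix $x$ and set $t=d(x)$ and $O=\osc_{Q(x)}w$. The values of $\tilde w$ in $B_{t/4}(x)$ depend only on those of $w$ in $Q(x)$. By \eqref{smooth}, we have $t|\nabla\tilde w|+t^2|D^2\tilde w|\le CO$ in $B_{t/4}(x)$.

By (A3), the region $|y-x|<\zeta\rho(t)$ contributes at most $COt^{-2}\rho(t)^{2-2s}$ to $\cL\tilde w(x)$. The region $\zeta\rho(t)\le|y-x|<t/4$ contributes at most $COt^{-1}\int_{\zeta\rho(t)}^tr^{-2s}dr$. By \eqref{b}, both quantities are bounded by $COb(t)$. If $s<1/2$, the gradient estimate alone gives this bound on all of $B_{t/4}(x)$.

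For $|y-x|\ge t/4$ we use
\[
\tilde w(x)-\tilde w(y)\le2O+\int_{\Omega\setminus Q(x)}\Theta(y,y')\big(w(x)-w(y')\big)_+dy'.
\]
If $\Theta(y,y')\ne0$, then $|y'-y|\le(t+|y-x|)/9\le|y-x|$, so that $K(x-y)\le CK(x-y')$. We multiply by $K(x-y)$, integrate in $y$, and use $\int\Theta(y,y')\,dy\le C$. The result is at most $C\cG w(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness follows from Lemma \ref{comp}. By the same lemma, linear combinations of solutions are solutions. Since $f/h$ is bounded, we may assume $0\le f\le h$. Let $v$ be given by Lemma \ref{perron} with $\kappa=0$. We have to prove that $v\to0$ at $\partial\Omega$.

Let $w$ be as in \eqref{E}. For $M>0$ set
\[
\psi_M=1-M^{-1}S_{d/10}\min\{w,M\}.
\]
Then $0\le\psi_M\le1$, $\psi_M$ has compact support, and $\psi_M\to1$ locally uniformly as $M\to\infty$. Since $\cG\min\{w,M\}\le\cG w\le h$, Lemma \ref{barrier} gives $\cL\psi_M\ge-C_0h/M$.

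Given $\eps>0$, the set $\{f\ge\eps h\}$ is compact. For large $M$, the function $\bar u=\eps+2(\psi_M+C_0/M)$ therefore satisfies
\[
h\bar u+\cL\bar u\ge h(\eps+2\psi_M)\ge f .
\]
By comparison, $V\le\bar u$ for all $V\in\cS$. Hence $\limsup_{d\to0}v\le\eps+2C_0/M$. We let $M\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $m(r)\ge cm(t)$ for $t/2\le r\le t$. Consequently
\begin{equation}\label{m}
m(t)\le C\int_{t/2}^tm(r)\frac{dr}r,
\end{equation}
and the same holds for $\min\{1,m\}$. If $J$ is bounded, it follows that $m$ is bounded. Thus $\int_0^Dm\,dt/t=\infty$ if and only if $J(0^+)=\infty$.

\textbf{Step 1: proof of (i).} Let $t_n=2^{-n}D$ and $a_n=\min\{1,m(t_n)\}$ for $n\ge0$. Call $n$ a \emph{record} if $t_n^{-s}a_n\ge t_i^{-s}a_i$ for all $i\le n$, and define
\[
\phi(t)=\sum_{n\text{ record},\ t_n>2t}a_n .
\]
If $n'$ is the last record not exceeding $n$, then $a_n\le2^{-s(n-n')}a_{n'}$. So $\phi(t)$ is comparable to the same sum taken over all indices, and
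\begin{equation}\label{phiJ}
cJ(t)-C\le\phi(t)\le CJ(t).
\end{equation}
Let $0<\eta\le\frac s2\log2$ and $\psi=e^{-\eta\phi(d)}$. We claim that, with $C$ independent of $\eta$,
\begin{equation}\label{Gpsi}
\cG(-\psi)\le C\eta H(d)\psi .
\end{equation}

Fix $x$ and let $t=d(x)$. As a function of $d$, $\psi$ is a nondecreasing step function which jumps at the points $t_n/2$, with $n$ a record. Only the indices with $t<t_n\le3t$ affect its oscillation on $Q(x)$. There are at most two of them, and each satisfies $a_n\le Cm(t)\le CH(t)/b(t)$. Hence $\psi\asymp\psi(x)$ on $Q(x)$, and $b(t)\osc_{Q(x)}\psi\le C\eta H(t)\psi(x)$.

Let $l$ be the last record with $t_l>2t$. If there is none, then $\psi(x)=1$ and the integral in $\cG(-\psi)(x)$ vanishes. For a record $n\le l$, the jump at $t_n/2$ is at most $\eta a_ne^{\eta(l-n+1)}\psi(x)$. A point $y\notin Q(x)$ with $d(y)\ge t_n/2$ satisfies $|y-x|\ge d(y)/3\ge t_n/6$. Moreover, since $l$ is a record and $t<t_l$,
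\[
a_nt_n^{-2s}\le2^{-s(l-n)}a_lt_l^{-2s}\le2^{-s(l-n)}H(t).
\]
It follows that
\[
\int_{\Omega\setminus Q(x)}(\psi(y)-\psi(x))_+K(x-y)\,dy\le C\eta H(t)\psi(x)\sum_{n\le l}2^{-s(l-n)/2},
\]
which proves \eqref{Gpsi}.

Dividing \eqref{Gpsi} by $\eta$ and letting $\eta\to0$, we get $\cG(\phi(d))\le CH(d)$ by Fatou's lemma. Together with \eqref{phiJ}, this gives \eqref{E}.

Next, let $\tilde\psi=S_{d/10}\psi$, so that $\tilde\psi\asymp\psi$ uniformly in $\eta$. If $\eta$ is small, Lemma \ref{barrier}, \eqref{Gpsi} and \eqref{phiJ} give
\[
h\tilde\psi+\cL\tilde\psi\ge ch\psi\ge che^{-\theta J(d)}.
\]
By comparison, $|u|\le C\tilde\psi\le Ce^{-c\eta J(d)}$.

\textbf{Step 2: proof of (ii) and (iii).} In both cases $m$ is bounded. We claim that any $w\ge0$ with $\cG w\le H(d)$ satisfies
\begin{equation}\label{chain}
w\le C+CJ(d)\quad\text{along a sequence tending to }\partial\Omega .
\end{equation}
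Join a point of $\Omega$ to a nearest boundary point $\xi$ by the segment $p(t)=\xi+te$, where $|e|=1$ and $0<t\le R$. Then $d(p(t))=t$. Let $M(t)=\sup_{Q(p(t))}w$. Since $p(t/2)\in Q(p(t))$,
\[
M(t/2)\le M(t)+H(t/2)/b(t/2).
\]
If $r\le t/4$, the ball $Q(p(t))$ is disjoint from $Q(p(r))$ and lies within distance $2t$ of $p(r)$. Hence $H(r)\ge\cG w(p(r))\ge ct^{-2s}\big(w(p(r))-M(t)\big)$. By \eqref{b},
\[
M(r)\le w(p(r))+H(r)/b(r)\le M(t)+Ct^{2s}H(r).
\]
The two estimates together give $\inf_{r\le t/2}M(r)\le M(t)+Cm(t/4)$. Starting from $r_0=R$ and using \eqref{m}, we can choose $r_{i+1}\le r_i/2$ with
\[
M(r_{i+1})\le M(r_i)+C\int_{r_i/8}^{r_i/4}m(r)\frac{dr}r+2^{-i}.
\]
The intervals of integration do not overlap and $m$ is bounded. Summation gives \eqref{chain} at the points $p(r_i)$.

In case (ii), $J$ is bounded, so \eqref{chain} rules out \eqref{E}. In case (iii), Theorem \ref{T2} and \eqref{hinf} give $\inf h>0$. The function $w$ of that theorem then satisfies $\cG w\le CH(d)$, and we combine \eqref{chain} with $u\ge\frac12e^{-w}$. The proof of Theorem \ref{T2} below does not use the present theorem.
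\end{proof}

\section{Necessity of the conditions}\label{s5}

Until the proof of Theorem \ref{T2} we assume that $h\ge1$, $0\le f\le h$ and $f\not\equiv0$. Fix $\zeta\in(0,1/36)$ and set
\[
\sigma(x)=\zeta\rho(d(x)),\qquad\Omega^0(x)=x+(\Sigma\cap B_{\sigma(x)}),\qquad\kappa(x,y)=K(x-y)\chi_{\{|x-y|\ge\sigma(x)\}} .
\]
The family $\Omega^0$ satisfies (A4). It satisfies (A1) because translations are continuous in $L^1$. We denote its operator by $\cL^0$. Let $\cS$ and $v$ be given by Lemma \ref{perron} for the \emph{Bellman equation}
\[
\cA v=hv+\cL^0v-\cP v=f .
\]

We first check that $v>0$ in $\Omega$. A zero $x$ of $v$ is a lower contact point, so $0\ge\cL^0v(x)\ge f(x)+\cP v(x)$. Thus $f(x)=0$ and $\{v>0\}\subset\overline B_{\sigma(x)}(x)$. In particular, the open set $\{v>0\}$ contains $\{f>0\}$ and is not empty. If $v$ had a zero, then all points close to $\partial\Omega$ would be zeros. Their balls are too small to contain $\{v>0\}$, a contradiction.

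\subsection{A worst family}
Let $U$ be a bounded continuous function whose level sets are all null. The family
\[
\Omega^U(x)=\Omega^0(x)\cup\{y\in\Omega:\ |y-x|\ge\sigma(x),\ U(y)>U(x)\}
\]
satisfies (A4), and (A1) follows by dominated convergence. Its operator $\cL^U$ satisfies, at the contact points of any bounded continuous $\Phi$,
\begin{equation}\label{LU}
\cL^U\Phi(x)=\cL^0\Phi(x)+\int_{\{U>U(x)\}}(\Phi(x)-\Phi(y))\kappa(x,y)\,dy\ge\cL^0\Phi(x)-\cP\Phi(x),
\end{equation}
with equality if $\Phi=U$.

The natural choice would be $U=v$. However, $v$ is not known to vanish at the boundary, so it could not be compared with a solution of \eqref{P}. We use a perturbation of $v$ which favors subsolutions with small support.

\begin{prop}[Worst family]\label{worst}
There is a function $U$ as above such that every nonnegative $u\in C_0(\Omega)$ with $hu+\cL^Uu\ge f$ satisfies $u\ge v/2$.
\end{prop}

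\begin{proof}
\textbf{Step 1: construction.} If $E\subset\Omega$ is compact, then $\kappa$ is bounded on $(E\times\Omega)\cup(\Omega\times E)$. Set $V_0=0$. We extract inductively a subsequence $V_1\le V_2\le\dots$ of the sequence in Lemma \ref{perron}, writing
\[
E_n=\operatorname{supp}V_n,\qquad g_n=(n+1)(v-V_n).
\]
We take $V_n$ so close to $v$, uniformly on $E_{n-1}$ and in $L^1(\Omega)$, that $g_n\le1/n$ on $E_{n-1}$ and
\begin{align}
\int_\Omega(g_n(x)+g_n(y))\kappa(x,y)\,dy&\le\frac1n\qquad\text{for }x\in E_{n-1},\label{c1}\\
\int_{E_{n-1}}g_n(y)\kappa(x,y)\,dy&\le\frac1n\qquad\text{for }x\in\Omega.\label{c2}
\end{align}
Since $v>0$, the sets $E_n$ increase to $\Omega$. Hence $g_n\to0$ pointwise. For $n\ge1$ define
\[
U_n=\sup_{j\ge n}\Big(1+\frac1j\Big)V_j,\qquad U=U_1,\qquad\Phi_n=(n+1)v-nU_n .
\]

Given $x$ and $n$, there is $i\ge n$ with $g_i(x)<v(x)$, that is, $(1+1/i)V_i(x)>v(x)$. In a neighborhood of $x$, this term dominates all the terms with large $j$. So $U_n$ is locally a finite maximum. Also $v\le U_n\le(1+1/n)v$. It follows that $U_n$ is continuous and positive, that its level sets are null, and that $\cA U_n\le(1+1/n)f$. Moreover
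\begin{equation}\label{Phi}
0\le\Phi_n\le g_n .
\end{equation}
Outside $E_j$ we have $U_n\le(1+1/j)v$. Hence $U_n-v\in C_0(\Omega)$, and
\begin{equation}\label{bdry}
U-\Phi_n=(U-v)+n(U_n-v)\in C_0(\Omega).
\end{equation}

\textbf{Step 2: $h\Phi_n+\cL^U\Phi_n\ge-1/n$.} By \eqref{LU} and Lemma \ref{contact}, $nU_n$ is a subsolution and $(n+1)v$ is a supersolution for the linear operator $h+\cL^{U_n}$, both with right-hand side $(n+1)f$. Lemma \ref{comp} gives $h\Phi_n+\cL^{U_n}\Phi_n\ge0$. At a lower contact point $x$ of $\Phi_n$ we have $\cL^U\Phi_n(x)=\cL^{U_n}\Phi_n(x)+I(x)$, where
\[
I(x)=\int_\Omega\big(\chi_{\{U>U(x)\}}-\chi_{\{U_n>U_n(x)\}}\big)(y)\,\big(\Phi_n(x)-\Phi_n(y)\big)\kappa(x,y)\,dy .
\]
If $x\in E_{n-1}$, then $I(x)\ge-1/n$ by \eqref{Phi} and \eqref{c1}.

Let now $x\notin E_{n-1}$. We have $U\ge U_n$, with equality outside $E_{n-1}$ and in particular at $x$. So the difference of characteristic functions lies between $0$ and $\chi_{E_{n-1}}$. By \eqref{Phi} and \eqref{c2}, again $I(x)\ge-1/n$. Lemma \ref{contact} gives the claim.

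\textbf{Step 3: conclusion.} By \eqref{LU}, $hU+\cL^UU\le2f$. Since $h\ge1$, Step 2 and Lemma \ref{comp} show that $U-\Phi_n-1/n$ satisfies the same inequality. By \eqref{bdry} it can be compared with $2u$, and we get
\[
2u\ge U-\Phi_n-\frac1n\ge v-g_n-\frac1n .
\]
It remains to let $n\to\infty$.
\end{proof}

\subsection{From the Bellman equation to the eikonal inequality}
For $x,y$ in the same component of $\Omega$, the quasihyperbolic distance $k(x,y)$ is the infimum of $\int_\gamma|dz|/d(z)$ over all rectifiable curves $\gamma\subset\Omega$ joining them. Since $d$ is $1$-Lipschitz,
\[
k(x,y)\ge\Big|\log\frac{d(x)}{d(y)}\Big|,\qquad\text{and}\qquad k(y,y')\le\frac{2|y-y'|}{d(x)}\quad\text{for }y,y'\in Q(x).
\]
If $g$ is moderate, then $g(x)\le Ce^{Ak(x,y)}g(y)$ for suitable constants $C$ and $A$. This follows by cutting a curve into arcs of a fixed small quasihyperbolic length.

\begin{prop}[Slope estimate]\label{slope}
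Let $h$ be moderate and let $\zeta$ be small enough. Then the continuous function
\[
w(p)=-\log\min\{v(x):\ |x-p|\le d(p)/8\}\ge0
\]
satisfies $\cG w\le Ch$. Moreover, each $Q(p)$ contains a point $x$ with $f(x)\le Ch(x)v(x)$.
\end{prop}

\begin{proof}
Fix $p\in\Omega$. Let $\Omega_p$ be its component and let $E=\overline B_{d(p)/8}(p)$. All constants below are independent of $p$.

\textbf{Step 1: a test function.} The function $\omega=h/b(d)$ is moderate. Hence there is $A\ge1$ such that
\[
W=\omega(p)e^{Ak(\cdot,p)}\quad\text{satisfies}\quad h\le CWb(d)\ \text{ in }\Omega_p .
\]
On $Q(x)$, the function $W$ is comparable to $W(x)$ and is Lipschitz with constant $CW(x)/d(x)$. Let $\tilde W=S_{\eps\rho(d)}W$ in $\Omega_p$, where $\eps<1/10$. By \eqref{smooth}, with $C$ independent of $\eps$,
\begin{equation}\label{Wt}
|\tilde W-W|\le C\eps W\frac{\rho(d)}d,\qquad|D^2\tilde W|\le\frac{CW}{\eps\,d\,\rho(d)} .
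\end{equation}

Let $x\in\Omega_p\setminus E$ and $t=d(x)$, so that $|x-p|>t/9$. For $r\le t/9$, every curve from $x$ to $p$ has quasihyperbolic length at least $r/(2t)$ by the time it reaches $\partial B_r(x)$. So there is $y_r\in\partial B_r(x)$ with $k(y_r,p)\le k(x,p)-r/(2t)$. This gives $W(x)-W(y_r)\ge rW(x)/(4t)$.

By the Lipschitz bound and \eqref{Wt}, we can fix $c_1\in(0,1/4)$ and $\eps$, independently of $\zeta$, so that $W/2\le\tilde W\le2W$ and
\[
\tilde W(x)-\tilde W(y)\ge\frac{r}{16t}W(x)\qquad\text{for }y\in B_{c_1r}(y_r),\quad\frac{\rho(t)}{18}\le r\le\frac t9 .
\]
For the values $r=2^{-i}t/9$ in this range, these balls are disjoint and contained in $Q(x)\setminus B_{\sigma(x)}(x)$. Summing over them, we obtain
\begin{equation}\label{gain}
\int_{Q(x)}\big(\tilde W(x)-\tilde W(y)\big)_+\kappa(x,y)\,dy\ge\frac{cW(x)}t\int_{\rho(t)/18}^{t/9}r^{-2s}dr=2c_2W(x)b(t),
\end{equation}
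with $c_2>0$ independent of $\zeta$.

On the other hand, \eqref{Wt} and \eqref{b} give $|\cL^0\tilde W|\le C\eps^{-1}\zeta^{2-2s}Wb(d)$ in $\Omega_p$. We fix $\zeta$ so small that the right-hand side is at most $c_2Wb(d)$. We also fix $\Lambda$ so large that $h\le c_2\Lambda Wb(d)$.

Let $\varphi=e^{-\Lambda\tilde W}$ in $\Omega_p$ and $\varphi=0$ in the rest of $\Omega$. This function is smooth. It belongs to $C_0(\Omega)$, since $k(x,p)\to\infty$ as $d(x)\to0$. By convexity,
\[
\varphi(y)-\varphi(x)\ge\Lambda\varphi(x)\big(\tilde W(x)-\tilde W(y)\big)\qquad\text{for }x,y\in\Omega_p.
\]
Hence $\cL^0\varphi\le c_2\Lambda Wb(d)\varphi$ in $\Omega_p$. By \eqref{gain}, also $\cP\varphi\ge2c_2\Lambda Wb(d)\varphi$ in $\Omega_p\setminus E$. We conclude that
\begin{equation}\label{test}
\cA\varphi\le0\ \text{ in }\Omega_p\setminus E,\qquad\cL^0\varphi\le Ch\varphi\ \text{ in }E .
\end{equation}

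\textbf{Step 2: touching $v$ from below.} Let $a=\min_E(v/\varphi)$, attained at $x\in E$. We claim that $a\varphi\le v$ in $\Omega$. Otherwise $a\varphi-v$ has a positive maximum $\mu$, attained in $\Omega_p\setminus E$. There $a\varphi-\mu$ touches $v$ from below, so that $0\le f\le a\cA\varphi-\mu h<0$, which is impossible.

Thus $x$ is a lower contact point of $v$. Lemma \ref{contact} and \eqref{test} give
\begin{equation}\label{atx}
f(x)+\cP v(x)\le h(x)v(x)+a\cL^0\varphi(x)\le Ch(x)v(x).
\end{equation}
This proves the last assertion of the proposition.

\textbf{Step 3: the estimate of $\cG w(p)$.} On $\{k(\cdot,p)\le2\}$ we have $e^{-C\omega(p)}\le\varphi\le1$. Therefore
\[
e^{-w(p)}\le v(x)\le a\le e^{-w(p)+C\omega(p)},\qquad v\ge e^{-w(p)-C\omega(p)}\ \text{ on }\{k(\cdot,p)\le2\}.
\]
The second inequality gives $w(p')\le w(p)+C\omega(p)$ whenever $k(p,p')\le1$. Since $p$ is arbitrary, we may exchange $p$ and $p'$. As $\omega$ is moderate, we find $b(d(p))\osc_{Q(p)}w\le Ch(p)$.

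Let now $y\in\Omega\setminus Q(p)$. Since $w(y)\ge-\log v(y)$,
\[
\big(w(p)-w(y)\big)_+\le C\omega(p)+\Big(\log\frac{v(y)}{v(x)}\Big)_+\le C\omega(p)+\frac{(v(y)-v(x))_+}{v(x)} .
\]
Moreover $\sigma(x)\le\frac38d(p)\le|y-x|\le\frac54|y-p|$, so that $K(p-y)\le C\kappa(x,y)$. By \eqref{b} and \eqref{atx},
\[
\int_{\Omega\setminus Q(p)}\big(w(p)-w(y)\big)_+K(p-y)\,dy\le C\omega(p)d(p)^{-2s}+C\,\frac{\cP v(x)}{v(x)}\le Ch(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply the above construction to the data $h+1$ and $\min\{f,h+1\}$, with $\zeta$ as in Proposition \ref{slope}. We take the family $\Omega^U$ of Proposition \ref{worst} and the function $w$ of Proposition \ref{slope}. Thus $\cG w\le C(h+1)$.

Let $u$ solve \eqref{P} for this family. By comparison $u\ge0$, so $u$ is a supersolution for the modified data. Hence $2u\ge v\ge e^{-w}$. In particular $w\to\infty$ at $\partial\Omega$, and $h+1$ satisfies \eqref{E}. By \eqref{hinf}, $h\to\infty$ at $\partial\Omega$. Therefore $h+1\le Ch$, and $h$ satisfies \eqref{E} as well.

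Finally, each $Q(p)$ contains a point $x$ where $\min\{f/(h+1),1\}\le Cv\le2Cu$. The right-hand side tends to $0$ as $d(p)\to0$. If $f$ is moderate, it follows that $f(p)/h(p)\to0$.
\end{proof}

\section{The eigenvalue problem}

We use the Krein--Rutman theorem in the following form \cite[Theorem 19.2]{De}. Let $T$ be a compact positive linear operator on $C_0(\Omega)$ with spectral radius $\tau>0$. Then $T$ has a nonnegative eigenfunction with eigenvalue $\tau$, and there is a nonzero finite positive measure $\mu$ with $T^*\mu=\tau\mu$.

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{hinf} and Theorem \ref{T1}, problem \eqref{P} has a unique solution $Tg$ for every bounded continuous datum $g$. By Lemma \ref{comp}, $T$ is linear and positive, and $|Tg|\le\|g\|_\infty T1$ with $T1\in C_0(\Omega)$.

\textbf{Step 1: $T$ is compact.} It suffices to prove that the functions $u=Tg$ with $\|g\|_\infty\le1$ are equicontinuous at each $x_0\in\Omega$. Let $M=\|T1\|_\infty$. Fix $r$ such that $\overline B_{5r}(x_0)\subset\Omega$ and (A2) holds with radius $r$ on $\overline B_{3r}(x_0)$. Let $|a|<r$. Changing the sign of $g$ if necessary, assume that $\gamma=u(x_0)-u(x_0-a)\ge0$. We maximize
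\[
u(x)-u(y)-j|x-y-a|^2-3Mr^{-2}|x-x_0|^2\quad\text{on }\overline B_{2r}(x_0)\times\overline B_{2r}(x_0-a).
\]
Along a sequence $j\to\infty$, the maximum points converge to some $(\bar x,\bar x-a)$, with $\bar x\in B_r(x_0)$ and $u(\bar x)-u(\bar x-a)\ge\gamma$.

For $\eps<r$ set $\nu_\eps=K\chi_{\Sigma\cap(B_r\setminus B_\eps)}$. For $x\in\overline B_{3r}(x_0)$ we have, with $\kappa=0$,
\[
F_\eps(x,u(x),u)=\|\nu_\eps\|_{L^1}u(x)-\int_\Omega\nu_\eps(y-x)u(y)\,dy+O(1),
\]
uniformly in $\eps$ and $g$. Lemma \ref{double} thus gives
\[
\gamma\,\|\nu_\eps\|_{L^1}\le C+M\|\nu_\eps(\cdot+a)-\nu_\eps\|_{L^1},
\]
with $C$ independent of $\eps$, $a$ and $g$. By assumption $\|\nu_\eps\|_{L^1}\to\infty$ as $\eps\to0$. Choosing first $\eps$ and then $|a|$ small, we make $\gamma$ uniformly small.

\textbf{Step 2: $Tg>0$ in $\Omega$ if $0\le g\not\equiv0$.} Suppose that $u=Tg$ vanishes at $x$. Lemma \ref{contact} gives $\cL u(x)\ge0$, so $u=0$ almost everywhere in $\Omega(x)$. For small $r$, let $\Sigma_r$ be the set of density points of $\Sigma\cap B_r$. It is symmetric and has positive measure. By continuity, $u=0$ on $x+\Sigma_r$. Repeating the argument, $u=0$ on $x+\Sigma_r-\Sigma_r$, which is a neighborhood of $x$ by Steinhaus' theorem. Since $\Omega$ is connected, $u\equiv0$, and then $g\equiv0$, a contradiction.

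\textbf{Step 3: conclusion.} For $0\le g\in C_c(\Omega)$ with $g\not\equiv0$, Step 2 gives $Tg\ge cg$ for some $c>0$. So the spectral radius $\tau$ of $T$ on $C_0(\Omega)$ is positive. Set $\overline\lambda=1/\tau$. The Krein--Rutman eigenfunction is positive by Step 2. For the same reason, $\mu(g)=\overline\lambda\mu(Tg)>0$ whenever $0\le g\not\equiv0$. If $u=\lambda Tu$ with $u>0$, then applying $\mu$ gives $\lambda=\overline\lambda$.

Let $Tu=\tau u$. The function $Tu_+-\tau u_+$ is nonnegative and has zero integral with respect to $\mu$, so it vanishes. By Step 2, $u_+$ is either positive everywhere or identically zero, and the same holds for $u_-$. Hence no nontrivial eigenfunction vanishes at a point, and the eigenspace has dimension one.

Finally, for $\lambda\le0$ the last assertion is Theorem \ref{T1} with $h-\lambda$ in place of $h$. For $0<\lambda<\overline\lambda$, the equation is equivalent to $(I-\lambda T)u=u_f$, where $u_f$ solves \eqref{P}. The operator $I-\lambda T$ is invertible because $\lambda\tau<1$.
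\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P. Aceves-S\'anchez, C. Schmeiser, Fractional diffusion limit of a linear kinetic equation in a bounded domain, \emph{Kinet. Relat. Models} 10 (2017).

\bibitem{Az} R. Azencott, Behavior of diffusion semi-groups at infinity, \emph{Bull. Soc. Math. France} 102 (1974).

\bibitem{BI} G. Barles, C. Imbert, Second-order elliptic integro-differential equations: viscosity solutions' theory revisited, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 567--585.

\bibitem{BBC} K. Bogdan, K. Burdzy, Z.-Q. Chen, Censored stable processes, \emph{Probab. Theory Related Fields} 127 (2003).

\bibitem{BS} S. Buccheri, U. Stefanelli, Viscosity solutions for nonlocal equations with space-dependent operators, arXiv:2205.15362.

\bibitem{CS} L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009).

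\bibitem{CW} H. Chen, Y. Wei, Liouville theorems for elliptic equations involving regional fractional Laplacian with order in $(0,1/2]$, arXiv:2007.05775.

\bibitem{CKSV} S. Cho, P. Kim, R. Song, Z. Vondra\v cek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, arXiv:1809.01782.

\bibitem{Co} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, \emph{J. Differential Equations} 249 (2010).

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Cr} D. Criens, Lyapunov criteria for the Feller--Dynkin property of martingale problems, arXiv:1810.07102.

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{Fa} M. M. Fall, Regional fractional Laplacians: boundary regularity, arXiv:2007.04808.

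\bibitem{GP} F. W. Gehring, B. P. Palka, Quasiconformally homogeneous domains, \emph{J. Analyse Math.} 30 (1976).

\bibitem{Or} D. Ornstein, On the existence of stationary optimal strategies, \emph{Proc. Amer. Math. Soc.} 20 (1969), 563--569.

\bibitem{SD} J. M. Scott, Q. Du, Nonlocal problems with local boundary conditions I: function spaces and variational principles, arXiv:2307.08855.

\bibitem{Si} S. A. Silling, Reformulation of elasticity theory for discontinuities and long-range forces, \emph{J. Mech. Phys. Solids} 48 (2000).

\bibitem{SWW} R. Song, P. Wu, S. Wu, Heat kernel estimates for regional fractional Laplacians with multi-singular critical potentials in $C^{1,\beta}$ open sets, arXiv:2203.03891.

\bibitem{Sv} P. Svinger, Boundary regularity for non-local operators with symmetric kernels and vanishing horizon, arXiv:2504.00567.

\end{thebibliography}

\end{document}
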